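\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand\epsilon\varepsilon
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand\bbG{\mathbb{G}}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbR{\mathbb{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\one{\mathbf{1}}

\title[A short proof of a subelliptic isoperimetric inequality]{A short proof of the subelliptic isoperimetric inequality for exponential power type measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qiu's isoperimetric inequality for subelliptic probability measures with density proportional to $e^{-N^p}$. It consists of an integration by parts against one bounded vector field, followed by a cutoff. The critical exponent needs no separate treatment, and two of the original hypotheses are removed.
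\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

In this paper, we give a direct proof of the isoperimetric inequality of Qiu \cite[Theorem~1]{Qiu24} for measures with density proportional to $e^{-N^p}$, where $N$ is a norm with degenerate subgradient. The model case is the Kaplan norm on the Heisenberg group, whose subgradient vanishes along the centre. Because of this degeneracy, the right euclidean comparison measure for $p \geq 2$ is $d\nu_r = Z^{-1}e^{-\abs{y}^r}dy$ with $r = 2p/(p+2)$, although the tails suggest $r = p$.

The proof in \cite{Qiu24}, which is the only earlier one we know, passes through a chain of functional inequalities. A $U$-bound in the sense of \cite{HZ10} and a Hardy inequality are combined into a $1$-super-Poincar\'e inequality. An adaptation of the slicing argument of \cite[Theorem~3.2]{Wan00} turns this into an $F$-Sobolev inequality. A Cheeger inequality is then obtained from \cite[Theorem~2.6]{IKZ11}, and the last two inequalities yield isoperimetry through the equivalences of \cite[Theorem~4.5]{IKZ11}. The smallest admissible $p$ has a proof of its own. We shall instead estimate functions whose support has small measure, and apply the estimate to approximate indicator functions. The argument is the same for all admissible $p$ and relies on no outside theorem.

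The setting is that of \cite{IKZ11, Qiu24}. Let $\xi$ be Lebesgue measure on $\bbR^n = \bbR^{n_1}_x \times \bbR^{n_2}_{x'}$, let $X_1, \dots, X_\ell$ be divergence free vector fields, and put $\nabla = (X_1, \dots, X_\ell)$ and $\Delta = \nabla \cdot \nabla$. Let $d$ be a metric such that
\begin{equation}\label{d-nabla}
    \abs{\nabla f}(u) = \limsup_{d(u, v) \to 0^+} \frac{\abs{f(u) - f(v)}}{d(u, v)}.
\end{equation}
We spell out the usual regularity conventions, which are implicit in \cite{Qiu24}. The metric $d$ induces the euclidean topology, its closed balls are compact, and ``Lipschitz'' refers to $d$. Formula \eqref{d-nabla} and the Leibniz and chain rules hold almost everywhere for locally Lipschitz functions, among which are $\abs{x}$ and the function $N$ below. A distributional inequality $\Delta f \leq w$ means that $-\int \nabla f \cdot \nabla g \, d\xi \leq \int wg \, d\xi$ for all compactly supported Lipschitz $g \geq 0$.

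\begin{definition}
    Let $\mu$ be a probability measure and let $A_\epsilon = \{d(\cdot, A) < \epsilon\}$. The surface measure of a Borel set $A$ and the isoperimetric profile of $\mu$ are
    \[ \mu^+(A) = \liminf_{\epsilon \to 0^+} \frac{\mu(A_\epsilon \setminus A)}{\epsilon}, \qquad I_\mu(t) = \inf_{\mu(A) = t} \mu^+(A). \]
    The profile of $\nu_r$ on $\bbR^n$ with the euclidean metric is denoted by $\cU_r$.
\end{definition}

We consider probability measures
\begin{equation}\label{measure}
    d\mu = Z^{-1}e^{-N^p}d\xi,
\end{equation}
where $Z$ always stands for a normalising constant. The symbols $\lesssim$, $\gtrsim$ and $\simeq$ denote one- and two-sided bounds up to positive constants which depend only on the data, and $B_R$ is the $d$-ball of radius $R$ about the origin.

\begin{theorem}\label{thm1}
    Let $\alpha > 0$. Suppose that, in the sense of distributions and away from the origin,
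    \begin{gather}
        \abs{\nabla N} \simeq \frac{\abs{x}^\alpha}{N^\alpha}, \qquad \Delta N \lesssim \frac{\abs{x}^{2\alpha}}{N^{2\alpha+1}}, \label{estimates} \\
        \abs{\nabla \abs{x}} \lesssim 1, \qquad \Delta \abs{x} \geq \frac{1}{\abs{x}}, \label{laplacian}
    \end{gather}
    and that
    \begin{equation}\label{comparison}
        \abs{x} \lesssim N \simeq d(0, \cdot).
    \end{equation}
    Suppose also that for some $Q > 0$, all $\delta > 0$ and all compactly supported Lipschitz $f$,
    \begin{equation}\label{spilocal}
        \int \abs{f}d\xi \leq \delta \int \abs{\nabla f}d\xi + \widetilde{\beta}(\delta)\left(\int \abs{f}^{1/2}d\xi\right)^2, \qquad \widetilde{\beta}(\delta) \lesssim 1 + \delta^{-Q},
    \end{equation}
    and that for each $R > 0$ and all Lipschitz $f$, with $f_{B_R}$ the $\xi$-average of $f$ over $B_R$,
    \begin{equation}\label{poincarelocal}
        \int_{B_R} \abs{f - f_{B_R}}d\xi \leq C_R \int_{B_R} \abs{\nabla f}d\xi.
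    \end{equation}
    Then for every $p \geq \alpha + 1$ the measure \eqref{measure} satisfies
    \[ I_\mu \gtrsim \cU_r, \qquad r = \frac{(\alpha+1)p}{\alpha + 1 + \alpha p}. \]
\end{theorem}

This contains \cite[Theorem~1]{Qiu24}, whose assumption $\Delta\abs{x} = (n_1 - 1)/\abs{x}$ with $n_1 \geq 2$ implies the second part of \eqref{laplacian}. That theorem assumes in addition
\begin{equation}\label{unused}
    \nabla N \cdot \nabla \abs{x} \lesssim \frac{\abs{x}^{2\alpha+1}}{N^{2\alpha+1}}, \qquad \nabla \cdot x = n_1,
\end{equation}
and we use neither condition. As a result the anisotropic Heisenberg group, which needed a separate argument in \cite[\S3.4]{Qiu24}, becomes a special case. The super-Poincar\'e inequalities of \cite{Qiu24} also follow in a few lines, see Corollary~\ref{cor:spi}. The exponent $r$ cannot be increased in general, as shown in \cite[\S3]{Qiu24} and, by explicit almost extremal sets, in \cite{Qiu25}.

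\section{Proof of main results}\label{S2}

We rely on the classical principle that a bounded vector field with large divergence gives a lower bound on perimeter, see \cite{Gri06} and, for Carnot-Carath\'eodory spaces, \cite[\S6]{Klu23}. For probability measures the same principle underlies the $L^1$ form of the $U$-bounds of \cite{HZ10} and the Lyapunov function proofs of Cheeger inequalities in \cite{BBCG08, CGGR10}. A $U$-bound which degenerates on $\{x = 0\}$ appears in \cite{Ing12}, and the idea of repairing it with a Hardy inequality is Qiu's. Our field is built from the two fields $N^\alpha\abs{x}^{-\alpha}\nabla N$ and $\nabla\abs{x}$ of \cite[Lemmas~1~and~2]{Qiu24}, and Lemma~\ref{lem:infinity} below is the counterpart of \cite[(2.13)]{Qiu24}. The new point is to damp the first field near $\{x = 0\}$ before combining it with the second. The cross terms $\nabla N \cdot \nabla\abs{x}$ can then be handled by Cauchy-Schwarz.

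We first prove this estimate near infinity. A cutoff then gives an inequality for functions of small support, using the standard passage from a Nash inequality to a Faber-Krahn inequality, see for instance \cite{BCLS95}. Approximating indicator functions as in \cite{BH97}, we obtain the theorem for sets of measure close to $0$ or $1$. The other sets need only \eqref{poincarelocal} on one ball.

Throughout this section the assumptions of Theorem~\ref{thm1} are in force, and
\[ \gamma = \frac{p}{\alpha+1} - 1 \geq 0, \qquad \theta = \frac{\gamma}{p} = 1 - \frac{1}{r}. \]
We call a function \emph{admissible} if it is nonnegative, bounded and locally Lipschitz. Let $\chi(s) = \min\{1, (2-s)_+\}$ and $\chi_R = \chi(N/R)$. By \eqref{estimates} and \eqref{comparison}, the cutoff $\chi_R$ has compact support and $\abs{\nabla\chi_R} \lesssim 1/R$.

\subsection{An estimate near infinity}

\begin{lemma}\label{lem:infinity}
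    There is $R_0 \geq 1$ such that every admissible $g$ vanishing on $\{N \leq R_0\}$ satisfies
    \begin{equation}\label{infinity}
        \int gN^\gamma d\mu \lesssim \int \abs{\nabla g}d\mu.
    \end{equation}
\end{lemma}

\begin{proof}
    Write $\nabla^*h = \nabla N^p \cdot h - \nabla \cdot h$ for the adjoint of $\nabla$ with respect to $\mu$. It suffices to find a bounded field $h$ with $\nabla^*h \geq N^\gamma$ on $\{N \geq R_0\}$. Indeed, for compactly supported $g$ this means $\int gN^\gamma d\mu \leq \int \nabla g \cdot h \, d\mu$, which gives \eqref{infinity}. For general $g$ we apply \eqref{infinity} to $g\chi_R$ and let $R \to \infty$.

    Put
    \[ z = \abs{x}N^\gamma, \qquad Y = N^a\nabla N, \qquad a = \alpha(1 + \gamma) = p - 1 - \gamma, \]
    so that $\nabla N^p = pN^\gamma Y$. By \eqref{estimates} we have $\abs{Y} \simeq z^\alpha$ and
    \[ \nabla \cdot Y = N^a\Delta N + aN^{a-1}\abs{\nabla N}^2 \lesssim N^{a-1}\abs{\nabla N}^2 = N^{\gamma - p}\abs{Y}^2. \]
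    Since $p > 1$, we can therefore fix $R_0 \geq 1$ such that on $\{N \geq R_0\}$
    \begin{equation}\label{one}
        \nabla^*Y = pN^\gamma\abs{Y}^2 - \nabla \cdot Y \geq N^\gamma\abs{Y}^2.
    \end{equation}
    Moreover, by \eqref{laplacian} and Cauchy-Schwarz,
    \begin{align}
        -\nabla^*\nabla\abs{x} &= \Delta\abs{x} - pN^\gamma Y \cdot \nabla\abs{x} \geq N^\gamma\left(z^{-1} - C\abs{Y}\right), \label{two} \\
        \nabla z \cdot Y &= N^\gamma Y \cdot \nabla\abs{x} + \gamma zN^{a-1}\abs{\nabla N}^2 \geq -CN^\gamma\abs{Y}. \label{three}
    \end{align}

    For a constant $M \geq 1$ we now take
    \begin{equation}\label{field}
        h = \phi(z)Y - \nabla\abs{x}, \qquad \phi(z) = \frac{M}{(1 + z/M)^\alpha}.
    \end{equation}
    This field is bounded, because $\phi(z)z^\alpha = M(z^{-1} + M^{-1})^{-\alpha} \leq M^{1+\alpha}$. Whatever the value of $M$, we have $-\alpha \leq \phi' \leq 0$. Hence \eqref{one}, \eqref{two} and \eqref{three} give
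    \begin{equation}\label{divergence}
    \begin{aligned}
        \nabla^*h &= \phi(z)\nabla^*Y - \phi'(z)\nabla z \cdot Y - \nabla^*\nabla\abs{x} \\
        &\geq N^\gamma\left[z^{-1} + z^\alpha\bigl(c_1\phi(z)z^\alpha - c_2\bigr)\right]
    \end{aligned}
    \end{equation}
    with $c_1, c_2 > 0$ independent of $M$. (In weak form, we have tested the bounds on $\Delta N$ and $\Delta\abs{x}$ against the nonnegative Lipschitz functions $g\phi(z)N^ae^{-N^p}$ and $ge^{-N^p}$.)

    Choose $z_0 > 0$ such that $z^{-1} - c_2z^\alpha \geq 1$ for $0 < z \leq z_0$. For $z \geq z_0$ we have $\phi(z)z^\alpha \geq M(z_0^{-1} + 1)^{-\alpha}$, so we can fix $M$ such that $c_1\phi(z)z^\alpha - c_2 \geq z_0^{-\alpha}$ there. In both ranges the square bracket in \eqref{divergence} is at least $1$.
\end{proof}

\subsection{Functions of small support}

\begin{lemma}\label{lem:small}
    There is $t_0 \in (0, \frac12)$ such that, for all $0 < t \leq t_0$ and all admissible $f$ with $\mu(f > 0) \leq 2t$,
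    \begin{equation}\label{small}
        \log(1/t)^\theta \int f d\mu \lesssim \int \abs{\nabla f}d\mu.
    \end{equation}
\end{lemma}

\begin{proof}
    Let $\sigma = 1/(2Q + 2)$, define $R$ by $e^{-(2R)^p} = t^\sigma$, and put $g = \chi_Rf$. Then $R^\gamma \simeq \log(1/t)^\theta$, and $R \geq R_0$ if $t_0$ is small. On the support of $g$ we have $t^\sigma \leq e^{-N^p} \leq 1$, so $\xi(g > 0) \leq 2Zt^{1-\sigma}$. With $\delta = t^{2\sigma}$, Cauchy-Schwarz gives
    \[ \widetilde{\beta}(\delta)\left(\int g^{1/2}d\xi\right)^2 \leq \widetilde{\beta}(\delta)\,\xi(g > 0)\int g \, d\xi \lesssim t^{-2\sigma Q + 1 - \sigma}\int g \, d\xi = t^\sigma \int g \, d\xi. \]
    For small $t_0$ the last term of \eqref{spilocal} can thus be absorbed, leaving $\int g \, d\xi \leq 2t^{2\sigma}\int \abs{\nabla g}d\xi$. Returning to $\mu$, we find
    \[ \int g \, d\mu \leq 2t^\sigma \int \abs{\nabla g}d\mu \lesssim R^{-\gamma}\int \abs{\nabla g}d\mu. \]
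    The function $f - g$ is admissible and vanishes on $\{N \leq R\}$, so Lemma~\ref{lem:infinity} gives likewise $\int (f - g)d\mu \lesssim R^{-\gamma}\int \abs{\nabla(f - g)}d\mu$. Adding the two bounds,
    \[ R^\gamma \int f d\mu \lesssim \int \bigl(\abs{\nabla g} + \abs{\nabla(f - g)}\bigr)d\mu \lesssim \int \abs{\nabla f}d\mu + \frac{1}{R}\int f d\mu. \]
    Since $R^\gamma \geq 1$, the last term is absorbed once $R$ is large, that is once $t_0$ is small.
\end{proof}

\subsection{The isoperimetric inequality}

\begin{proof}[Proof of Theorem \ref{thm1}]
    Let $A$ be a Borel set with $t = \min\{\mu(A), 1 - \mu(A)\} > 0$. We claim that
    \begin{equation}\label{goal}
        \mu^+(A) \gtrsim t\log(1/t)^\theta.
    \end{equation}
    We may assume $\mu^+(A) < \infty$, so that $\mu(A_\epsilon \setminus A) \to 0$ as $\epsilon \to 0^+$. The Lipschitz functions $f_\epsilon = \chi(3d(\cdot, A)/\epsilon)$ satisfy $\one_A \leq f_\epsilon \leq \one_{A_\epsilon}$, and $\abs{\nabla f_\epsilon} \leq 3\epsilon^{-1}\one_{A_\epsilon \setminus A}$ by \eqref{d-nabla}. Hence
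    \begin{equation}\label{approximation}
        f_\epsilon \to \one_A \text{ in } L^1(\mu), \qquad \liminf_{\epsilon \to 0^+}\int \abs{\nabla f_\epsilon}d\mu \leq 3\mu^+(A).
    \end{equation}

    Suppose $t \leq t_0$. For small $\epsilon$, Lemma~\ref{lem:small} applies to $f_\epsilon$ if $\mu(A) = t$, and to $1 - f_\epsilon$ if $\mu(A) = 1 - t$. In either case \eqref{goal} follows from \eqref{approximation}.

    Suppose $t > t_0$. Fix a ball $B = B_R$, independent of $A$, with $\mu(B^c) \leq t_0/2$. Both $B \cap A$ and $B \setminus A$ have measure at least $t_0/2$, so $\int_B \abs{\one_A - m}d\mu \geq t_0/2$ for every $m \in \bbR$. Take $m = (f_\epsilon)_B$. As the density of $\mu$ is bounded above and away from zero on $B$, \eqref{poincarelocal} gives
    \[ \frac{t_0}{2} \leq \int \abs{\one_A - f_\epsilon}d\mu + C\int \abs{\nabla f_\epsilon}d\mu. \]
    So $\mu^+(A) \gtrsim 1$ by \eqref{approximation}, and \eqref{goal} holds again.

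    It remains to compare \eqref{goal} with $\cU_r$, which vanishes at $0$ and $1$. Let $T(s) = \nu_r(\abs{y} > s)$. In the range where $T(s) \leq \frac12$ we have $-T'(s) \simeq s^{n-1}e^{-s^r}$, hence $T(s) \simeq s^{n-r}e^{-s^r}$ and $\log(1/T(s)) \simeq s^r$. The euclidean ball of radius $s$ and its complement both have surface measure $-T'(s)$. Choosing $s$ with $T(s) = t$, we conclude that
    \[ \max\{\cU_r(t), \cU_r(1-t)\} \leq -T'(s) \simeq ts^{r-1} \simeq t\log(1/t)^\theta. \qedhere \]
\end{proof}

The super-Poincar\'e inequalities of \cite[Proposition~3]{Qiu24} played no part above, but they can be read off from Lemma~\ref{lem:small} with the same growth.

\begin{corollary}\label{cor:spi}
    Let $p > \alpha + 1$ and $q \geq 1$. For all $\epsilon > 0$ and all bounded locally Lipschitz $f$,
    \[ \int \abs{f}^qd\mu \leq \epsilon\int \abs{\nabla f}^qd\mu + \beta_q(\epsilon)\left(\int \abs{f}^{q/2}d\mu\right)^2, \qquad \beta_q(\epsilon) \lesssim \exp\bigl(C\epsilon^{-1/(q\theta)}\bigr), \]
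    where $C$ depends on $q$.
\end{corollary}

\begin{proof}
    Let $0 < t \leq t_0$ and $k = t^{-2}(\int \abs{f}^{q/2}d\mu)^2$. By Markov's inequality $\mu(\abs{f}^q > k) \leq t$, so Lemma~\ref{lem:small} applies to $(\abs{f}^q - k)_+$ and gives
    \[ \int \abs{f}^qd\mu \leq k + Cq\log(1/t)^{-\theta}\int \abs{f}^{q-1}\abs{\nabla f}d\mu. \]
    Hence $\int \abs{f}^qd\mu \leq 2k + C'\log(1/t)^{-q\theta}\int \abs{\nabla f}^qd\mu$, by Young's inequality if $q > 1$. Now take $t = \min\{t_0, \exp(-(C'/\epsilon)^{1/(q\theta)})\}$.
\end{proof}

\section{Examples}\label{S3}

Theorem~\ref{thm1} applies whenever \cite[Theorem~1]{Qiu24} does, and we refer to \cite[\S3.2]{Qiu24} for the Grushin and Heisenberg-Greiner settings. Here we recall the motivating example and then recover two results which were proved in \cite{Qiu24} by further arguments.

\subsection{Stratified Lie groups of step two}\label{S3.1}

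Let $\bbG = \bbR^{n_1}_x \times \bbR^{n_2}_y$ be a step-two group with its Carnot-Carath\'eodory distance and generators
\[ X_i = \partial_{x_i} + \frac12\sum_{j=1}^{n_2} (B^{(j)}x)_i\,\partial_{y_j}, \qquad 1 \leq i \leq n_1, \]
where the $B^{(j)}$ are linearly independent skew-symmetric matrices. Let $N$ be a homogeneous norm which is smooth away from the origin. Then \eqref{laplacian} holds because $n_1 \geq 2$ and $\nabla$ is euclidean on functions of $x$, and \eqref{comparison} holds because homogeneous norms are equivalent \cite[Proposition~5.1.4]{BLU07}. With $Q = n_1 + 2n_2$, the Sobolev inequality $\|f\|_{Q/(Q-1)} \lesssim \|\nabla f\|_1$ of \cite[Theorem~IV.7.1]{VSC92} gives \eqref{spilocal} by the H\"older and Young inequalities, while \eqref{poincarelocal} is the $L^1$ form of Jerison's inequality \cite{Jer86}. Thus only \eqref{estimates} has to be checked.

For the Kaplan norm $N = (\abs{x}^4 + \kappa\abs{y}^2)^{1/4}$, $\kappa > 0$, and with $B_y = \sum_j y_jB^{(j)}$, we compute
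\[ \abs{\nabla N^4}^2 = 16\abs{x}^6 + \kappa^2\abs{B_yx}^2, \qquad 4N^3\Delta N \leq \Delta N^4 = 4(n_1 + 2)\abs{x}^2 + \frac{\kappa}{2}\sum_j \abs{B^{(j)}x}^2. \]
Suppose $\bbG$ is a M\'etivier group, meaning that $B_y$ is invertible for $y \neq 0$. Then $\abs{B_yx} \simeq \abs{x}\abs{y}$, so \eqref{estimates} holds with $\alpha = 1$, and $I_\mu \gtrsim \cU_{2p/(p+2)}$ for all $p \geq 2$. The M\'etivier condition is needed for the lower bound in \eqref{estimates}, since $\abs{\nabla N} = \abs{x}^3/N^3$ wherever $B_yx = 0$.

\subsection{The one-dimensional case \texorpdfstring{$n_1 = 1$}{n1 = 1}}

When $n_1 = 1$ the term $1/\abs{x}$ in \eqref{laplacian} is lost. If $\partial_{x_1}$ is one of the fields, the isoperimetric inequality was nevertheless obtained in \cite[Theorem~2]{Qiu24} from a Caffarelli-Kohn-Nirenberg inequality. In that situation $\abs{\nabla\abs{x}} \geq 1$, and a small change to \eqref{field} is enough.

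\begin{proposition}
    Theorem~\ref{thm1} remains true if the assumption $\Delta\abs{x} \geq 1/\abs{x}$ is replaced by the assumptions $\Delta\abs{x} \geq 0$ and $\abs{\nabla\abs{x}} \geq 1$ on $\{x \neq 0\}$.
\end{proposition}

\begin{proof}
    The assumption was used only in \eqref{two}. Replace $\nabla\abs{x}$ in \eqref{field} by the bounded field $\psi(z)\nabla\abs{x}$, where $\psi(z) = 2z/(1 + z)$. Since $z\psi'(z) \leq 1$, on $\{N \geq 1\}$ we have
    \[ \nabla \cdot \bigl(\psi(z)\nabla\abs{x}\bigr) \geq \psi'(z)\left(N^\gamma\abs{\nabla\abs{x}}^2 + \frac{\gamma z}{N}\nabla N \cdot \nabla\abs{x}\right) \geq N^\gamma\bigl(\psi'(z) - C\abs{Y}\bigr). \]
    This also holds across $\{x = 0\}$, as one sees by using $(\psi - \eta)_+$ in place of $\psi$ and letting $\eta \to 0^+$. Hence \eqref{divergence} holds with $\psi'(z) = 2/(1 + z)^2$ in place of $z^{-1}$. As $\psi' > 0$ and $\psi'(0) = 2$, we can choose $z_0$ and $M$ as before.
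\end{proof}

\subsection{The anisotropic Heisenberg group}

Let $\bbG = \bbH^k(\frac12, 1) \cong \bbR^{2k}_x \times \bbR_y$, $k \geq 2$, be the step-two group studied in \cite{BZ22}, and let $N$ be the homogeneous norm for which $N^{-2k}$ is the fundamental solution of $\Delta$. By \cite[Lemma~2]{BZ22} we have $\abs{\nabla N} \simeq \abs{x}/N$. Away from the origin, $\Delta N^{-2k} = 0$ gives
\[ \Delta N = (2k + 1)\frac{\abs{\nabla N}^2}{N} \lesssim \frac{\abs{x}^2}{N^3}. \]
So \eqref{estimates} holds with $\alpha = 1$. Only the first condition in \eqref{unused} kept this example outside the scope of \cite[Theorem~1]{Qiu24}. By \S\ref{S3.1} and Theorem~\ref{thm1}, we recover \cite[Theorem~3]{Qiu24}.

\begin{corollary}
    On $\bbH^k(\frac12, 1)$ with its Carnot-Carath\'eodory distance and with $N$ as above, the measure \eqref{measure} satisfies $I_\mu \gtrsim \cU_{2p/(p+2)}$ for every $p \geq 2$.
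\end{corollary}

\end{document}
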